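\documentclass[10pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lema}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ih}{\tfrac{i}{2}}
\newcommand{\der}{{\rm d}}
\newcommand{\ES}{\hfill$\Box$}
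\newcommand{\EP}{\hfill\rule{2mm}{2mm}\medskip}
\newcommand{\prova}{\noindent{\it Proof. }}

\begin{document}

\title{\bf Reducibility of quasi-periodically perturbed\\
Hill's equations outside a set of dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper deals with Hill's equation
$\ddot\phi+(p_0(t)+\eps p_1(t))\phi=0$, where $p_0$ is periodic, $p_1$ is
quasi-periodic and both are real analytic, and more generally with potentials
depending analytically on $\eps$. The $d$ forcing frequencies form a Bryuno
vector, and no non-degeneracy condition is imposed. We prove that, on any
interval where the equation is almost reducible, either the rotation number is
constant or the equation is reducible for all $\eps$ outside a set of
logarithmic Hausdorff dimension at most $d-1$. The bound $d-1$ is attained.
For small $\eps$ the same conclusion holds, whether or not the rotation number
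is constant, as soon as the exponential rate of the resonances of the
unperturbed proper frequency is less than the width of analyticity. This
threshold is optimal among analytic families. The proof glues the successive
steps of a KAM scheme into one subharmonic function of $\eps$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The object of this work is the equation
\begin{equation}\label{eq:hill}
\ddot\phi+p(\om t,\eps)\,\phi\;=\;0 ,
\end{equation}
where $\om\in\R^d$, $d\ge2$, and $p(\theta,\eps)$ is real analytic for
$\theta\in\T^d$ and $\eps$ in an open interval containing $0$. We suppose that
$p_0=p(\cdot,0)$ depends only on the first angle, so that for $\eps=0$ we have a
classical Hill's equation. The case to keep in mind is $p=p_0+\eps p_1$. We
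denote by $\rho(\eps)$ the rotation number of (\ref{eq:hill}), and by
$\Omega_0=\rho(0)$ the unperturbed proper frequency. The question is for which
$\eps$ the equation is reducible to constant coefficients (see
Section~\ref{ssec:notation} for the definitions).

When the parameter is the energy of a Schr\"odinger operator, reducibility on
sets of large measure goes back to Refs.~\cite{DS,MP}. Eliasson \cite{E} proved it
almost everywhere, for Diophantine $\om$ and small potentials. There the rotation
number is monotone in the parameter. For other families monotonicity is replaced
by a non-degeneracy hypothesis. Under such hypotheses one has reducibility outside
sets of exponentially small measure \cite{JS}, and also almost everywhere
\cite{Kr,HeY}. Bryuno frequencies are treated in Ref.~\cite{G}, for a set of large
measure in a non-degenerate family, and in Refs.~\cite{CM,BCL}, under
conditions of Bryuno type on the rotation number.

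In (\ref{eq:hill}) the function $\rho$ need not be monotone, and nothing is known
in advance about its order of vanishing. This degenerate problem was studied by
Gentile, Cortez and Barata \cite{GCB}. They proved that, if $p=p_0+\eps p_1$ and
$(\om,\Omega_0)$ is Diophantine, then the equation is reducible, with
quasi-periodic solutions, for $\eps$ in a Cantor set whose complement in $[-r,r]$
has relative measure bounded by a power of $r$. See Refs.~\cite{XL,XWZ} for later
results on two-dimensional systems without non-degeneracy. In Ref.~\cite{GCB} it
is asked what happens outside the Cantor set, and it is suggested that the
perturbed vector $(\om,\rho(\eps))$ is still Diophantine. Both points are
addressed here.

Our method needs no transversality. We fix a real number $x$ and run a KAM scheme
whose resonances are those of $x$, on nested sets of complex parameters. The $n$-th
step gives a holomorphic function $g_n$ which is small where the Floquet exponent
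is close to $ix/2$. Suitable multiples of the functions $\log|g_n|$ can be glued
into a single subharmonic function on the initial disc. Potential theory then
bounds the set where $2\rho$ is close to $x$ and the Lyapunov exponent is small,
unless the Floquet exponent is constant. The gluing resembles the constructions
associated with Wermer's example \cite{W}. Alternatives between polar sets and the
whole parameter space appear, for other small divisor problems, in Ref.~\cite{PM}.

Throughout the paper $\om$ is a Bryuno vector:
\begin{equation}\label{eq:bryuno}
\sum_{n\ge0}2^{-n}\log\frac1{\alpha(2^n)}<\infty ,\qquad
\alpha(N):=\min_{0<|k|\le N}|k\cdot\om| .
\end{equation}
Let $\calM=\{k\cdot\om:k\in\Z^d\}$ and, for $x\in\R$,
\begin{equation*}
\beta(x):=\limsup_{|k|\to\infty}\frac1{|k|}\log\frac1{|x-k\cdot\om|} .
\end{equation*}
This quantity is invariant under translations by $\calM$, and it vanishes on
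$\calM$. The logarithmic dimension $\dim_{\log}$ of a set is the infimum of the
$s>0$ for which the set has zero Hausdorff measure with respect to the gauge
$f_s(r)=(\log(e+1/r))^{-s}$. A set of finite logarithmic dimension has Hausdorff
dimension zero. Finally, let $\calE$ be the set of $\eps$ for which
(\ref{eq:hill}) is reducible and $2\rho(\eps)\notin\calM$. For $\eps\in\calE$
there is a fundamental system $\phi,\bar\phi$ of the form
\begin{equation}\label{eq:floquet}
\phi(t)=e^{i\rho(\eps)t}\,\Phi(\om t),
\end{equation}
with $\Phi$ analytic and nowhere zero on $\T^d$. Our results are the following.

\begin{theorem}\label{thm:main}
The set of $\eps$ for which (\ref{eq:hill}) is almost reducible is open and
contains $0$. Let $I$ be any of its connected components.
\begin{itemize}
\item[{\bf(a)}] If $\rho$ is not constant on $I$, then (\ref{eq:hill}) is reducible
for all $\eps\in I$ outside a set $\calN$ with $\dim_{\log}\calN\le d-1$. If moreover
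$\om$ is Diophantine, then for all $\eps\in I$ outside a set of Hausdorff dimension
zero either $2\rho(\eps)\in\calM$ or $(\om,\rho(\eps))$ is Diophantine.
\item[{\bf(b)}] If $\rho$ is constant on $I$ and $\beta(2\rho)=0$, then
(\ref{eq:hill}) is reducible for all $\eps\in I$.
\item[{\bf(c)}] Let $p$ be holomorphic for $\max_j|{\rm Im}\,\theta_j|<h$ and $\eps$
in a disc around $0$, and let $\beta(2\Omega_0)<h$. Then there is $\eps_0>0$ such that
(\ref{eq:hill}) is reducible for all $\eps\in[-\eps_0,\eps_0]$ outside a set of
logarithmic dimension at most $d-1$.
\item[{\bf(d)}] Let $\beta(2\Omega_0)=0$ and $2\Omega_0\notin\calM$, and set
$k_*(r)=\min\{|k|:|2\Omega_0-k\cdot\om|\le r\}$. There are $c,C>0$ such that, for
small $r$,
\begin{equation*}
{\rm meas}\,([-r,r]\setminus\calE)\;\le\;e^{-c\,k_*(Cr)} ,
\end{equation*}
which tends to zero faster than any power of $r$.\ES
\end{itemize}
\end{theorem}

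\begin{theorem}\label{thm:sharp}
Let $\Omega_0>0$.
\begin{itemize}
\item[{\bf(a)}] For almost every $\om\in\R^d$ there is a real analytic $p_1$ on $\T^d$
such that, for $p=\Omega_0^2+\eps p_1$, the non-reducible values of $\eps$ form a set
of logarithmic dimension exactly $d-1$ in every small neighbourhood of $0$.
\item[{\bf(b)}] If $\beta(2\Omega_0)>h>0$, there is a real analytic $p$, holomorphic
for $\max_j|{\rm Im}\,\theta_j|<h$ and $|\eps|<1$, with $p(\cdot,0)=\Omega_0^2$, such
that (\ref{eq:hill}) is not reducible for any real $\eps$ with $0<|\eps|<1$.\ES
\end{itemize}
\end{theorem}

Under the hypotheses of Ref.~\cite{GCB}, with Diophantine exponent $\tau$, both (c) and
(d) of Theorem~\ref{thm:main} apply, and the bound in (d) is at most
$\exp(-c'r^{-1/\tau})$. The quasi-periodic solution of the Riccati equation studied
there is $-\eps^{-1}\phi_0^2(\dot\phi/\phi-\dot\phi_0/\phi_0)$, where $\phi_0$ is
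(\ref{eq:floquet}) at $\eps=0$. Part (a) requires nothing of $\Omega_0$, and it is not
limited to small $\eps$: every reducible value lies in some component $I$. The proof
of Theorem~\ref{thm:main} applies as it stands to analytic families of traceless real
$2\times2$ systems which are periodic for $\eps=0$. One case remains undecided for the
special dependence $p=p_0+\eps p_1$; it is described in Remark~\ref{rmk:open}.

Section~\ref{sec:perturbation} contains three elementary lemmas. The iterative scheme
is set up in Section~\ref{sec:renormalization} and applied to a single equation in
Section~\ref{sec:convergence}. The subharmonic function is built in
Section~\ref{sec:level}, and the proof of Theorem~\ref{thm:main} is completed in
Section~\ref{sec:measure}. Sections~\ref{sec:optimal} and~\ref{sec:null} give the two
parts of Theorem~\ref{thm:sharp}.

\subsection{Basic notations}\label{ssec:notation}

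We write $\T=\R/2\pi\Z$, $|k|=\sum_j|k_j|$ and $\partial=\om\cdot\partial_\theta$. A
vector $v$ is Diophantine if $|k\cdot v|\ge C_0|k|^{-\tau}$ for some $C_0,\tau>0$ and all
integer vectors $k\neq0$. For a matrix, $|M|$ is the sum of the moduli of the entries.
For a function on $\T^d$ with Fourier coefficients $F_k$ we use the submultiplicative
norms
\begin{equation*}
\|F\|_h=\sum_{k\in\Z^d}|F_k|\,e^{h|k|},\qquad h\ge0 .
\end{equation*}
We set $\sigma={\rm diag}(1,-1)$, and $\sigma_\pm$ are the two off-diagonal matrix units.

A \emph{system} is an analytic map $A:\T^d\to sl(2,\C)$; it stands for the equation
$\dot y=A(\om t)y$. A \emph{conjugation} is an analytic map $B:\R^d\to SL(2,\C)$ which
is $2\pi$-periodic up to sign. It changes $A$ into $A^B=B^{-1}AB-B^{-1}\partial B$.
Systems and conjugations are called \emph{real} if their values lie in $su(1,1)$ and
$SU(1,1)$ respectively. Equation (\ref{eq:hill}) is a real system in the variables
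$y=(\phi-i\dot\phi,\phi+i\dot\phi)$. A real system $A$ is \emph{reducible} if $A^B$ is
constant for some real $B$. It is \emph{almost reducible} if there are real $B_j$,
holomorphic on a fixed strip, such that $A^{B_j}$ tends uniformly on that strip to a
constant.

The rotation number of a real system is $\rho=\lim t^{-1}\arg y_1(t)$, computed on any
non-zero solution with $y_2=\bar y_1$. It is continuous for the uniform norm
(cf.~\cite{JM,E}). With $L\ge0$ the Lyapunov exponent, we set
\begin{equation*}
w=2\rho+2iL .
\end{equation*}
A constant real system $M$ has $M_{11}=ia/2$ with $a$ real, and
\begin{equation}\label{eq:wM}
w(M)^2=4\det M=a^2-4|M_{12}|^2 .
\end{equation}
If $\det M>0$, then $w(M)$ has the sign of $a$.

Let $Z_k=\exp(\ih(k\cdot\theta)\sigma)$ and $M^{[k]}=Z_kMZ_k^{-1}$. Thus $M^{[k]}$ is
obtained by multiplying $M_{12}$ by $e^{ik\cdot\theta}$ and $M_{21}$ by
$e^{-ik\cdot\theta}$. For constant $M$, the conjugation $Z_k$ changes
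$\ih(k\cdot\om)\sigma+M^{[k]}$ into $M$. Every real conjugation $B$ is homotopic to some
$Z_k$, and then $w(A^B)=w(A)-k\cdot\om$. In particular a reducible system with
$2\rho\notin\calM$ is conjugate to $i\rho\sigma$, which gives (\ref{eq:floquet}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Perturbative analysis}\label{sec:perturbation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Elimination of non-resonant modes}

The first lemma is a version of one by Hou and You \cite{HoY}. Let $\calX$ be the closed
span, for $\|\cdot\|_h$, of some of the functions $e^{i\ell\cdot\theta}\sigma$ and
$e^{i\ell\cdot\theta}\sigma_\pm$. Let $\pi$ be the projection on $\calX$ which
annihilates the others.

\begin{lema}\label{lem:elim}
Let $S$ be a system. Suppose that $\calD=\partial-[S,\,\cdot\,]$ has an inverse on
$\calX$, with $\|\calD^{-1}X\|_s\le\Gamma\|X\|_s$ for $s=0,h$. There is an absolute
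constant $c_*>0$ such that, if $\Gamma\|F\|_h\le c_*$, then for some $Y\in\calX$
\begin{equation*}
(S+F)^{e^Y}=S+G,\quad \pi G=0,\quad \|Y\|_s\le2\Gamma\|F\|_s,\quad
\|G\|_s\le2\|F\|_s\quad(s=0,h).
\end{equation*}
Holomorphic dependence on a parameter is preserved. If $S$ and $F$ take values in a real
form of $sl(2,\C)$, and $\pi$ preserves this property, then $Y$ and $G$ have it too.\ES
\end{lema}

\prova Let $X\in\calX$ and $Y=\calD^{-1}X$. Since $\calD$ is a derivation,
\begin{equation*}
(S+F)^{e^Y}=S-X+H(X),\qquad
H(X)=e^{-Y}Fe^{Y}-\int_0^1\big(e^{-tY}Xe^{tY}-X\big)\,\der t .
\end{equation*}
On the set where $\|X\|_s\le2\|F\|_s$ for $s=0,h$ one has $\|Y\|_h\le2c_*$. Hence, on that
set, $\|H(X)\|_s\le(1+Cc_*)\|F\|_s$ and $H$ has Lipschitz constant at most $Cc_*$. We take
for $X$ the fixed point of $\pi H$, and $G=(1-\pi)H(X)$. The last two assertions hold for
the iterates starting from $0$, and pass to the limit.\EP

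\subsection{Constant systems}

\begin{lema}\label{lem:const}
Let $M$ and $F$ be real systems, with $M$ constant, and let $f=\|F\|_0$.
\begin{itemize}
\item[{\bf(a)}] Let $M$ be diagonal or off-diagonal. Then $|w(M+F)-w(M)|\le Cf$. If
$L(M)>Cf$, then $M+F$ is reducible and has $\rho=0$.
\item[{\bf(b)}] If $|M|\le1$ and $f\le1$, the same conclusions hold for any $M$, with
$\sqrt f$ in place of $f$.
\end{itemize}
Here $C$ is an absolute constant.\ES
\end{lema}

\prova (a) For diagonal $M$ one has $\frac{\der}{\der t}\log y_1=M_{11}+O(f)$ on solutions
with $y_2=\bar y_1$, which gives the bound. Let $M$ be off-diagonal. If $L(M)=O(f)$, we
regard $M+F$ as a perturbation of $0$. Otherwise we make a constant unitary change of
variables taking $su(1,1)$ to $sl(2,\R)$ and $M$ to $L(M)\sigma$. For small $h>0$ one has
$\|F\|_h\le2\|F\|_0$. Lemma~\ref{lem:elim}, with $\calX$ the off-diagonal functions and
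$\Gamma=1/L(M)$, yields a system $(L(M)+O(f))\sigma$ with real entries. Its non-constant
part is removed by inverting $\partial$, which is possible by (\ref{eq:bryuno}).

(b) In $sl(2,\R)$, a rotation brings $M$ to the form $u\sigma_++v\sigma_-$ with
$|v|\le|u|$. Let $t=\min\{|u/v|^{1/2},f^{-1/2}\}$. A diagonal conjugation replaces $u,v$ by
$u/t,vt$, and the perturbation becomes $O(\sqrt f)$. The new constant matrix is symmetric,
antisymmetric, or $O(\sqrt f)$. In each case (a) applies.\EP

The next statement is a simple case of the inner--outer factorization of bounded
holomorphic functions. What matters for us is that the bound does not depend on the domain.

\begin{lema}\label{lem:frame}
Let $\Pi$ be a holomorphic family of rank one projections of $\C^2$ on a bounded simply
connected domain, with $|\Pi|\le b$. There is a holomorphic $P$ with values in $SL(2,\C)$
and $|P|\le4b$, whose columns span respectively the range and the kernel of $\Pi$.\ES
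\end{lema}

\prova By the theorems of Riemann and Montel we may suppose that $\Pi$ is holomorphic near
the closed unit disc. Divide a non-zero column of $\Pi$ by a polynomial, so as to remove its
zeros in the closed disc, and call the result $u$. Multiply $u$ by $e^{-H}$, where $H$ is
holomorphic and ${\rm Re}\,H$ equals the logarithm of the Euclidean length of $u$ on the
circle. Now $u$ has length $1$ on the circle. We have $\Pi=uv^{T}$, where $v$ is holomorphic
and has length at most $b$ on the circle. By the maximum principle the lengths of $u$ and $v$
are at most $1$ and $b$ in the disc. Let $P$ have columns $u$ and $(-v_2,v_1)$; then
$\det P={\rm tr}\,\Pi=1$.\EP

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Renormalization}\label{sec:renormalization}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The treatment of resonances by means of $Z_k$, and their detection through the rotation
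number, come from Refs.~\cite{MP,E}. We do not perform the conjugation $Z_k$, which is large
on complex strips. The resonant harmonic is kept in the normal form instead.

\subsection{Scales and resonances}

Fix $h>0$ and $h'\in[h/2,h)$. Set $\Lambda=2100$ and
\begin{equation*}
N_n=10^n,\qquad \ka_n=10^{-n}\alpha(2N_n),\qquad \chi_n=hN_n/200,\qquad
\eta_n=e^{-\chi_n},
\end{equation*}
so that $\eta_{n+1}=\eta_n^{10}$. By (\ref{eq:bryuno}) the series
$\sum N_n^{-1}\log(1/\ka_{n+1})$ converges. So we can choose $n_0$ such that, with
$h_{n_0}=h$, one has for all $n\ge n_0$
\begin{equation}\label{eq:n0}
\eta_n^{1/100}\le\ka_{n+1}^{\Lambda},\qquad
h_{n+1}:=h_n-\frac{\Lambda}{N_{n+1}}\log\frac1{\ka_{n+2}}\ge h',\qquad
2^{-n}\chi_n\ge8 .
\end{equation}
We also take $n_0$ so large that $2^{-n_0}$, $\ka_{n_0}$ and $\eta_{n_0}$ are small compared
with the absolute constants appearing below.

Let $D$ be the open unit disc. We consider a family of systems $A(\cdot,\la)$, holomorphic in
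$\la\in D$ and real for real $\la$, such that for some $a_0\in\R$
\begin{equation}\label{eq:small}
\|A(\cdot,\la)-\ih a_0\sigma\|_h\le\eta_{n_0}^{100}\qquad\forall\,\la\in D .
\end{equation}
For real $\la$ we write $w(\la)=w(A(\cdot,\la))$. We now fix $x\in\R$. The objects constructed
in this section depend on $x$, but the constants in the estimates do not.

\begin{defi}
A level $n>n_0$ is {\rm resonant with label $k$} if $|k|\le N_n$ and
$|x-k\cdot\om|\le\ka_n$. Level $n_0$ is non-resonant by convention. The label is unique, and the
levels with a given label form an interval. Step $n$, which leads from level $n$ to level
$n+1$, is an {\rm exit} if $n$ is the last level of such an interval. It is an {\rm entry} if
$n+1$ is the first level of one. A step may be both. An entry is {\rm singular} if the new
label $k$ satisfies $|x-k\cdot\om|<\eta_n^2$. We set
\begin{equation*}
(m_n,r_n)=\begin{cases}(2,\eta_n)&\text{at a singular entry,}\\
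(1,\eta_n^3)&\text{at any other step,}\end{cases}
\qquad s_n=\eta_n^{1/2}r_n .
\end{equation*}
\end{defi}

\subsection{Renormalized systems}

\begin{prop}\label{prop:scheme}
There are open sets $D=U_{n_0}\supset U_{n_0+1}\supset\dots$, possibly empty, and
decompositions $A^{B_n}=S_n+F_n$, holomorphic in $\la\in U_n$, with the following properties.
\begin{itemize}
\item[{\bf(a)}] If level $n$ is non-resonant, then $S_n=\ih(x+g_n)\sigma$ with
$g_n=g_n(\la)$. If it has label $k$, then
\begin{equation*}
S_n=\ih(k\cdot\om)\sigma+M_n^{[k]},\qquad \|M_n^{[k]}\|_{h_n}\le1,
\end{equation*}
with $M_n=M_n(\la)\in sl(2,\C)$, and we set $g_n=4\det M_n-(x-k\cdot\om)^2$.
\item[{\bf(b)}] $\|F_n\|_{h_n}\le\ka_{n+1}^\Lambda$, $\|F_n\|_0\le\eta_n^{100}$ and
$\|B_n\|_0\le\eta_n^{-1}$.
\item[{\bf(c)}] $U_{n+1}=\{\la\in U_n:|g_n|<r_n\}$, and there is a constant
$\gamma_n\in[\eta_n^2,\eta_n^{-1/10}]$ such that on $U_{n+1}$
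\begin{equation}\label{eq:key}
\big|\,|g_{n+1}|-\gamma_n|g_n|^{m_n}\big|\;\le\;\tfrac12\gamma_n\max\{|g_n|,s_n\}^{m_n}.
\end{equation}
\end{itemize}
\ES
\end{prop}

\prova We start with $B_{n_0}=\one$ and $S_{n_0}=\ih a_0\sigma$. Given level $n$, we define
$U_{n+1}$ as in (c) and work on this set. By induction and the maximum principle, its
components are simply connected.

\smallskip\noindent{\it 1. Leaving a resonance.} Let step $n$ be an exit from the label $k$,
and let $\delta=x-k\cdot\om$, so that $\ka_{n+1}<|\delta|\le\ka_n$. By (\ref{eq:n0}) one has
$|g_n|/\delta^2\le\eta_n^{1/2}$. Hence $\xi=\delta(1+g_n/\delta^2)^{1/2}$ is holomorphic, and
$M_n$ has eigenvalues $\pm i\xi/2$. The spectral projection for $i\xi/2$ is
\begin{equation*}
\Pi=\tfrac12\one+M_n/(i\xi),\qquad \|\Pi^{[k]}\|_{h_n}\le3/|\delta| .
\end{equation*}
We claim that there is a holomorphic $P(\la)\in SL(2,\C)$ with
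\begin{equation}\label{eq:P}
P^{-1}M_nP=\ih\xi\sigma,\qquad \|P^{[k]}\|_{h_n}\le\ka_{n+1}^{-1002}.
\end{equation}
Let $j<n$ be the step at which the label $k$ entered. If this entry was singular, then
$e^{h|k|}\le\eta_j^{-2000}\le|\delta|^{-1000}$, and we apply Lemma~\ref{lem:frame} on each
component of $U_{n+1}$. If it was not, then $|\delta|\ge\eta_j^2$, while (\ref{eq:z}) and
(\ref{eq:drift}) below, used at steps $j,\dots,n-1$, give
$|M_n-\ih\delta\sigma|\le\eta_j^{5/2}$. So $\Pi_{11}$ is close to $1$, and we take
\begin{equation}\label{eq:P0}
P=P_0:=\Pi_{11}^{-1/2}\begin{pmatrix}\Pi_{11}&-\Pi_{12}\\ \Pi_{21}&\Pi_{11}\end{pmatrix}.
\end{equation}
Its columns lie in the range and in the kernel of $\Pi$, its determinant is
${\rm tr}\,\Pi=1$, and $\|P_0^{[k]}\|_{h_n}\le C/|\delta|$. This proves the claim. The
conjugation $P^{[k]}$ changes $S_n$ into $\ih(x+z)\sigma$, with $z=\xi-\delta$. We set
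$\mu=1/(2\delta)$.

If step $n$ is not an exit, we make no conjugation here, and set $z=g_n$ and $\mu=1$. In all
cases we now have a system $\tilde S+\tilde F$, with
$\|\tilde F\|_{h_n}\le\ka_{n+1}^{96}$ and $\|\tilde F\|_0\le\eta_n^{99}$, and
\begin{equation}\label{eq:z}
z=\mu g_n\big(1+O(\eta_n^{1/2})\big),\qquad 1\le|\mu|\le\eta_n^{-1/100}.
\end{equation}

\smallskip\noindent{\it 2. Entering a resonance.} The matrix $\tilde S$ has the form prescribed
in (a) for level $n+1$. Let $\tilde g$ be the function which (a) attaches to it. If step $n$ is
not an entry, then $\tilde g=z$; when the label stays the same, we write $\tilde M=M_n$. If it
is an entry with label $k'$, and $\delta'=x-k'\cdot\om$, then
\begin{equation*}
\tilde M=\ih(\delta'+z)\sigma,\qquad \tilde g=z(z+2\delta').
\end{equation*}

\smallskip\noindent{\it 3. Elimination.} Let $\calD=\partial-[\tilde S,\,\cdot\,]$. Suppose first
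that level $n+1$ is non-resonant. Let $\calX$ be spanned by all modes $|\ell|\le N_{n+1}$, except
the constant $\sigma$. On $\calX$ the operator $\calD$ is diagonal, with eigenvalues
$i\ell\cdot\om$ and $i(\ell\cdot\om\pm(x+z))$. Their moduli are at least $\ka_{n+1}/2$.

Suppose now that level $n+1$ has label $k$. Let
$V_\ell=\{e^{i\ell\cdot\theta}X^{[k]}:X\in sl(2,\C)\}$. Our norms are additive over these spaces.
Let $\calX$ be the sum of the $V_\ell$ with $0<|\ell|\le2N_{n+1}$. On such a $V_\ell$ one has
$\calD=it-\calT$, where $t=\ell\cdot\om$ and $\calT=[\tilde M^{[k]},\,\cdot\,]$ has norm at most
$2$. With $\Delta=4\det\tilde M$ one has $\calT^3=-\Delta\calT$, whence
\begin{equation*}
\calD^{-1}=\frac1{it}+\frac{it\,\calT+\calT^2}{it\,(\Delta-t^2)},\qquad
|t|\ge10\ka_{n+1},\quad|\Delta|\le2\ka_{n+1}^2 .
\end{equation*}

In both cases Lemma~\ref{lem:elim} applies at width $h_n$, with $\Gamma=\ka_{n+1}^{-3}$. It gives
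a conjugation $e^{Y_n}$, with $\|Y_n\|_{h_n}\le\ka_{n+1}$, and a remainder $G$. We add to
$\tilde S$ the component of $G$ along $\sigma$ in the first case, and along $V_0$ in the second.
This defines $S_{n+1}$, and
\begin{equation}\label{eq:drift}
\|S_{n+1}-\tilde S\|_{h_n}\le2\ka_{n+1}^{96},\qquad \|S_{n+1}-\tilde S\|_0\le2\eta_n^{99}.
\end{equation}
At an entry $|\tilde M|\le2\ka_{n+1}$, so summing the first inequality gives the bound in (a).
The rest of $G$ is $F_{n+1}$. It contains only modes of length greater than $N_{n+1}$; in the
resonant case this is because $|k|\le N_{n+1}$. Therefore
\begin{equation*}
\|F_{n+1}\|_{h_{n+1}}\le e^{-(h_n-h_{n+1})N_{n+1}}=\ka_{n+2}^\Lambda,\qquad
\|F_{n+1}\|_0\le e^{-hN_{n+1}/2}=\eta_{n+1}^{100}.
\end{equation*}
Also $\|B_{n+1}\|_0\le3\eta_n^{-1/100}\|B_n\|_0$. This proves (b).

\smallskip\noindent{\it 4. Proof of (\ref{eq:key}).} If step $n$ is not an entry, take
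$\gamma_n=|\mu|$. At a non-singular entry one has $|z|\le\eta_n^{1/2}|\delta'|$, and we take
$\gamma_n=2|\delta'\mu|$. At a singular entry one has $|\delta'|<\eta_n^{1/2}s_n$, and we take
$\gamma_n=|\mu|^2$. In each case (\ref{eq:z}) gives
\begin{equation*}
|\tilde g|-\gamma_n|g_n|^{m_n}=O(\eta_n^{1/2})\,\gamma_n\max\{|g_n|,s_n\}^{m_n}.
\end{equation*}
Finally $g_{n+1}=\tilde g+O(\eta_n^{99})$ by (\ref{eq:drift}), while
$\gamma_ns_n^{m_n}\ge\eta_n^{11/2}$.\EP

\subsection{Real values of the parameter}

At a resonant level, $g_n$ does not distinguish $x$ from its mirror image $2k\cdot\om-x$. Both
have been kept in $U_n$, and this is needed in Section~\ref{sec:level}. On the real axis they
can be told apart. Let $R_{n_0}=D\cap\R$ and $R_{n+1}=R_n\cap U_{n+1}$, except that at an exit
we retain only the points where ${\rm Im}\,(M_n)_{11}$ has the sign of $\delta$.

\begin{lema}\label{lem:real}
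The set $R_n$ is open and closed in $U_n\cap\R$. For real $\la\in D$,
\begin{equation*}
|w(\la)-x|\le\eta_n^4\quad\Longrightarrow\quad\la\in R_{n+1}
\quad\Longrightarrow\quad|w(\la)-x|\le4\ka_n .
\end{equation*}
\ES
\end{lema}

\prova We show by induction that for each $\la\in R_n$ there is a constant diagonal
$W\in SL(2,\C)$ such that $S_n^W$, $F_n^W$ and $B_nW$ are real, and $B_nW$ is homotopic to $\one$.

At an exit, let $\la\in R_n\cap U_{n+1}$. Then $(M_n)_{11}=ia/2$ with $a$ real, $\xi$ is real, and
$|a|\ge|\xi|>0$ by (\ref{eq:wM}). So the sign of $a$ is locally constant, which gives the first
assertion. If this sign is that of $\delta$, then $\Pi_{11}=\frac12+a/(2\xi)\ge1$, and
$W^{-1}P_0W\in SU(1,1)$. The matrix $P$ actually used is $P_0W'$ with $W'$ diagonal, and we
replace $W$ by $W'^{-1}W$. The effect is to multiply $B_nW$ by $(W^{-1}P_0W)^{[k]}$, which is real
and homotopic to $\one$ because $SU(1,1)$ is connected. The elimination preserves the induction
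hypothesis, by the last assertion of Lemma~\ref{lem:elim}.

The two off-diagonal entries of a real system have equal norms, and conjugation by $W$ preserves
the product of these norms. So the bounds on $F_n$ and $M_n$ hold also for $F_n^W$ and $M_n^W$.
We drop $W$ from the notation. Lemma~\ref{lem:const}, preceded by the conjugation $Z_k$ at a
resonant level, gives
\begin{equation}\label{eq:approx}
|w(\la)-w(S_n)|\le C\eta_n^{50},\qquad\la\in R_n .
\end{equation}
At a non-resonant level $w(S_n)-x=g_n$. At a resonant level
\begin{equation*}
w(S_n)-x=w(M_n)-\delta,\qquad g_n=w(M_n)^2-\delta^2,\qquad|\delta|\le\ka_n .
\end{equation*}
If $|w(\la)-x|\le\eta_n^4$, then $\la\in R_n$ by induction. These relations give
$|g_n|<\eta_n^3$, and at an exit they show that $w(M_n)$ has the sign of $\delta$. So
$\la\in R_{n+1}$. Conversely, $|g_n|<\eta_n$ gives $|w(S_n)-x|\le3\ka_n$, and the second
implication follows.\EP

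%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence of the conjugations}\label{sec:convergence}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For a single system the scheme gives a form of Eliasson's theorem \cite{E} for Bryuno vectors.
For Diophantine frequencies, the comparison of the strength of the resonances with the width of
the strip also underlies Ref.~\cite{GYZ}.

\begin{prop}\label{prop:single}
Let $A$ be a real system satisfying (\ref{eq:small}), and let $x=2\rho(A)$.
\begin{itemize}
\item[{\bf(a)}] $A$ is almost reducible, and it is reducible if $\beta(x)<h'$.
\item[{\bf(b)}] If $L(A)>0$, then $x=k\cdot\om$ for some $k$, and $L(A)\le e^{-h'|k|}$.
\item[{\bf(c)}] If $L(A)=0$, then $|\rho(A+F)-\rho(A)|\le C\|F\|_0^{1/21}$ for all real $F$
with $\|F\|_0\le\eta_{n_0}^{102}$.\ES
\end{itemize}
\end{prop}

\prova We regard $A$ as a constant family. As long as $R_{n+1}$ is non-empty, we may use
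(\ref{eq:P0}) at every exit, because $\Pi_{11}\ge1$. Then all the conjugations are real.

Let $L>0$, and let $n\ge n_0$ be the first index with $2L>\eta_n^4$. By Lemma~\ref{lem:real} the
set $R_n$ is non-empty, and (\ref{eq:approx}) gives $L(S_n)\ge L/2>\eta_n^4/4$. So level $n$ has
a label $k$. By Lemma~\ref{lem:const}(b), $A$ is reducible and $x=k\cdot\om$. Moreover
$L\le2L(M_n)\le2|(M_n)_{12}|\le e^{-h'|k|}$.

Let $L=0$. Then all the $R_n$ are non-empty. If $x=k\cdot\om$, all large levels have label $k$.
Then $B_n$ and $M_n$ converge, and $A$ is reducible. If $x\notin\calM$, no label lasts forever.
So for infinitely many $n$ the system $\tilde S+\tilde F$ equals $\ih(x+z)\sigma+\tilde F$, and
this tends to $\ih x\sigma$ in the norm $\|\cdot\|_{h'}$. Hence $A$ is almost reducible. At the
exit from the label $k$ we have, since $P_0\in SU(1,1)$ has positive diagonal entries,
\begin{equation*}
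\|P_0^{[k]}-\one\|_s\le4|\Pi_{12}|\,e^{s|k|}\le\frac{4e^{-(h'-s)|k|}}{|x-k\cdot\om|}.
\end{equation*}
This is summable over $k$ if $0<s<h'-\beta(x)$. Each label exits at most once, and
$\sum\|Y_n\|_{h'}<\infty$. So the conjugations converge in $\|\cdot\|_s$, and their limit changes
$A$ into $\ih x\sigma$.

For (c), choose $n$ with $\eta_{n+1}^{102}<\|F\|_0\le\eta_n^{102}$. Both $A^{B_n}$ and
$(A+F)^{B_n}$ are within $2\eta_n^{100}$ of $S_n$ in the norm $\|\cdot\|_0$. By
Lemma~\ref{lem:const} their rotation numbers differ by at most
$C\eta_n^{50}=C\eta_{n+1}^5$.\EP

We can now relate (\ref{eq:hill}) to (\ref{eq:small}). Let (\ref{eq:hill}) be almost reducible at
$\eps_*$. A nilpotent constant can be conjugated arbitrarily close to $0$. So the limit constant
can be taken diagonal, or else off-diagonal and non-zero.

In the second case we call $\eps_*$ \emph{hyperbolic}. By Lemma~\ref{lem:const}(a), for all nearby
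$\eps$ the equation is reducible, with $L>0$ and $2\rho\in\calM$.

In the first case, for a suitable $h$ and a small $\varrho>0$, a single real conjugation changes
(\ref{eq:hill}), with $\eps=\eps_*+\varrho\la$, into a family satisfying (\ref{eq:small}). It shifts
$w$ by a fixed element of $\calM$. We call this family, together with the interval
$J=[-\frac12,\frac12]$ of values of $\la$, a \emph{chart} centred at $\eps_*$.

By Proposition~\ref{prop:single}(a), almost reducibility is therefore an open condition. It holds
at $\eps=0$ by Floquet's theorem, and the Floquet conjugation is holomorphic on any strip where
$p_0$ is. Moreover, an almost reducible equation with $\beta(2\rho)=0$ is reducible. This proves
the first sentence of Theorem~\ref{thm:main}, and part (b).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Level sets of the Floquet exponent}\label{sec:level}
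%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We return to a family satisfying (\ref{eq:small}). Define
\begin{equation*}
\nu(x,K)=\#\big\{k\in\Z^d:\ |k|\le K,\ |x-k\cdot\om|<e^{-h|k|/1000}\big\}.
\end{equation*}
Since $\eta_j^2=e^{-hN_{j+1}/1000}$, at most $\nu(x,N_n)$ of the steps $j<n$ are singular entries.

\begin{lema}\label{lem:nu}
One has $\nu(x,K)=o(\log K)$, uniformly in $x$. If $\beta(x)=0$, then $\nu(x,\infty)<\infty$.\ES
\end{lema}

\prova If $k\ne k'$ are both counted and $|k|\le|k'|$, then
$\alpha(2|k'|)\le2e^{-h|k|/1000}$. By (\ref{eq:bryuno}) one has $\log(1/\alpha(N))=o(N)$. So
$|k'|/|k|\to\infty$ as $|k|\to\infty$, uniformly in $x$, which gives the first assertion. The second
is immediate from the definition of $\beta$.\EP

\subsection{Gluing of the scales}

The following lemma is the central step. We allow subharmonic functions to be identically $-\infty$
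on components of their domain.

\begin{lema}\label{lem:glue}
If $U_{n+1}\ne\emptyset$, there is a subharmonic function $u_n\le0$ on $D$ such that
\begin{equation*}
u_n\le-2^{-3-\nu(x,N_n)}\chi_n\ \text{ on }U_{n+1},\qquad
u_n\ge-4\chi_m\ \text{ on }D\setminus U_{m+1}\quad(n_0\le m\le n).
\end{equation*}
\ES
\end{lema}

\prova Consider the collar $\calC_n=\{\la\in U_n:s_n\le|g_n|<r_n\}$. By (\ref{eq:key}) one has
$|g_{n+1}|\ge\eta_n^6>r_{n+1}$ on $\calC_n$. Let $X_n=\{\la\in U_n:|g_n|\le r_n\}$. Then
\begin{equation}\label{eq:nested}
X_{n+1}\subset U_{n+1}\setminus\calC_n=\{\la\in U_n:|g_n|<s_n\}.
\end{equation}
Each $X_n$ is closed in $D$. Indeed, if $X_n$ is closed, so is its subset $\{|g_n|\le s_n\}$; this
subset contains $X_{n+1}$, and $g_{n+1}$ is continuous on it. Consequently the boundary of $U_{n+1}$
in $D$ is contained in $\{\la\in U_n:|g_n|=r_n\}$.

Let $t_n=\log r_n-\chi_n/4$, so that $\log|g_n|-t_n$ ranges over $[-\chi_n/4,\chi_n/4)$ on the
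collar. Starting from $c_{n_0}=1$ and $T_{n_0}=-t_{n_0}$, define
\begin{equation*}
c_{n+1}=\frac{1-2^{-n}}{m_n}\,c_n,\qquad
T_{n+1}=T_n+c_{n+1}\big(\log\gamma_n+m_nt_n-t_{n+1}\big).
\end{equation*}
Here $\log\gamma_n+m_nt_n\in[-6\chi_n,0]$ and $-t_{n+1}\in[12\chi_n,33\chi_n]$. By induction,
\begin{equation}\label{eq:Tn}
\tfrac12c_n\chi_n\le T_n\le4\chi_n,\qquad 2^{-1-\nu(x,N_n)}\le c_n\le1 .
\end{equation}
The function
\begin{equation*}
v_n=c_n(\log|g_n|-t_n)-T_n
\end{equation*}
is subharmonic on $U_n$. The choice of $T_{n+1}$ gives
$v_{n+1}=c_{n+1}\big(\log(|g_{n+1}|/\gamma_n)-m_nt_n\big)-T_n$. Hence, by (\ref{eq:key}),
\begin{equation*}
\big|v_n-v_{n+1}-2^{-n}c_n(\log|g_n|-t_n)\big|\le c_n\log2\qquad\text{on }\calC_n .
\end{equation*}
Recall that $2^{-n}\chi_n\ge8$. It follows that $v_n>v_{n+1}$ on the outer part of the collar, where
$\log|g_n|-t_n>\chi_n/8$. Likewise $v_n<v_{n+1}$ on the inner part, where
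$\log|g_n|-t_n<-\chi_n/8$. We set $u_{n_0}=v_{n_0}$ and
\begin{equation*}
u_{n+1}=\begin{cases}u_n&\text{on }D\setminus U_{n+1},\\
\max\{v_n,v_{n+1}\}&\text{on }\calC_n,\\
v_{n+1}&\text{on }U_{n+1}\setminus\calC_n .\end{cases}
\end{equation*}
By (\ref{eq:nested}), $u_n=v_n$ in a neighbourhood of $X_n$. So $u_{n+1}$ coincides with $u_n$ near
the boundary of $U_{n+1}$, and with $v_{n+1}$ near the set $|g_n|=s_n$. By induction it is
subharmonic on $D$.

On $U_{n+1}$ we have $v_n\le c_n\chi_n/4-T_n$ and, by (\ref{eq:key}),
\begin{equation*}
v_{n+1}\le(1-2^{-n})c_n\chi_n/4+c_n\log2-T_n\le c_n\chi_n/4-T_n .
\end{equation*}
By (\ref{eq:Tn}) both are at most $-c_n\chi_n/4$. The function $u_{n_0}=\log|g_{n_0}|$ is constant,
and it is negative because $U_{n_0+1}\neq\emptyset$. This gives the two upper bounds. Finally, a point
outside $U_{m+1}$ lies in $U_j\setminus U_{j+1}$ for some $j\le m$. At such a point
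$u_n=u_j\ge v_j\ge-T_j\ge-4\chi_m$.\EP

\subsection{Size of the level sets}

For a gauge $f$, let $\calH^f_\infty(E)$ be the infimum of $\sum_jf(|I_j|)$ over all countable covers
of $E$ by intervals $I_j$. This content is countably subadditive, and it vanishes exactly when the
corresponding Hausdorff measure does.

\begin{prop}\label{prop:level}
Suppose that $w$ is not constant on $J$, and let $b>0$. There are $c,K_0>0$ such that, for all
$x\in\R$ and $K\ge K_0$, the set $E=\{\la\in J:|w(\la)-x|\le e^{-bK}\}$ satisfies
\begin{equation*}
\calH^{f_s}_\infty(E)\le C_sT^{-s}\quad(s>1),\qquad
\calH^{r^s}_\infty(E)\le C_se^{-csT}\quad(0<s\le1),
\end{equation*}
where $T=2^{-\nu(x,K)}K$. The constants $C_s$ do not depend on $x$ or $K$.\ES
\end{prop}

\prova Fix $m\ge n_0$ with $8\ka_m<{\rm diam}\,w(J)$. Let $n$ be the largest integer with $N_n\le K$
and $4\chi_n\le bK$. Then $\chi_n$ is comparable to $K$, and $n\ge m$ if $K_0$ is large. We may suppose
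$E\neq\emptyset$. By Lemma~\ref{lem:real}, $E\subset R_{n+1}\subset R_{m+1}$.

There is a point $\la_1\in J\setminus U_{m+1}$. Otherwise $R_{m+1}\cap J$ would be open, closed and
non-empty in $J$, hence equal to $J$, and Lemma~\ref{lem:real} would give
${\rm diam}\,w(J)\le8\ka_m$. By Lemma~\ref{lem:glue}, the subharmonic function $u=u_n/(4\chi_m)$
satisfies
\begin{equation*}
u\le0\ \text{ on }D,\qquad u(\la_1)\ge-1,\qquad u\le-cT\ \text{ on }E .
\end{equation*}

The rest is classical. By Riesz's theorem, $-u$ is the sum of a non-negative harmonic function and of
the Green potential of a positive measure. To the first term we apply Harnack's inequality. For the
second we use the bound
\begin{equation*}
G(\la,\zeta)\le C\,G(\la_1,\zeta)\big(1+\log^+|\la-\zeta|^{-1}\big),\qquad\la\in J,\ \zeta\in D,
\end{equation*}
on the Green function of $D$. Thus every probability measure $\mathfrak m$ on $E$ satisfies
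\begin{equation*}
cT\le-\int u\,\der\mathfrak m\le
C\Big(1+\sup_\zeta\int_0^\infty\mathfrak m\{\la:|\la-\zeta|<e^{-t}\}\,\der t\Big).
\end{equation*}
The set $E$ is Borel. Suppose that $a=\calH^f_\infty(E)>0$; note that $a\le1$. By Frostman's lemma
\cite{Car} we can choose $\mathfrak m$ so that each disc of radius $r$ has mass at most $Cf(r)/a$. The
last integral is then at most $\int_0^\infty\min\{1,Cf(e^{-t})/a\}\,\der t$. For $f=f_s$ with $s>1$ this
is at most $C_sa^{-1/s}$. For $f(r)=r^s$ it is at most $C_s+s^{-1}\log(1/a)$. Both estimates follow.\EP

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Measure of the set of exceptional values}\label{sec:measure}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A first consequence is a unique continuation property. Let $I$ be as in Theorem~\ref{thm:main}.

\begin{lema}\label{lem:uc}
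If $w$ equals a real constant $x$ on an open subinterval of $I$, then $w=x$ on $I$.\ES
\end{lema}

\prova Let $O$ be the interior of $\{\eps\in I:w=x\}$, and let $\eps_*\in I$ lie in its closure. Then
$\eps_*$ is not hyperbolic, so it is the centre of a chart. In this chart a real level set of $w$ has
positive measure. By Lemma~\ref{lem:nu} and Proposition~\ref{prop:level}, with $K\to\infty$, the function
$w$ must be constant on $J$. Hence $\eps_*\in O$, and $O=I$ by connectedness.\EP

\noindent{\it Proof of Theorem~\ref{thm:main}(a).} Let $\calN=\{\eps\in I:\beta(2\rho(\eps))>0\}$. By
Section~\ref{sec:convergence} the equation is reducible on $I\setminus\calN$. The points of $I$ with
$2\rho\notin\calM$, which include those of $\calN$, have $L=0$. They are covered by countably many charts
centred at such points. On none of these charts is $w$ constant, by Lemma~\ref{lem:uc}. So it suffices
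to work in one chart to which Proposition~\ref{prop:level} applies.

Let $b>0$ and $s>d-1\ge1$. If $\beta(2\rho(\la))>b$, then $\la$ belongs to infinitely many of the sets
$E_k=\{\la\in J:|w(\la)-k\cdot\om|\le e^{-b|k|}\}$. Proposition~\ref{prop:level} and Lemma~\ref{lem:nu}
give
\begin{equation*}
\calH_\infty^{f_s}(E_k)\le|k|^{-s+o(1)} .
\end{equation*}
Since $w$ is bounded on $J$, only $O(K^{d-1})$ of the sets $E_k$ with $|k|\le K$ are non-empty. So the
contents are summable, and $\limsup E_k$ has content zero. Taking $b=1,\frac12,\frac13,\dots$ we obtain
$\dim_{\log}\calN\le d-1$.

Now let $\om$ be Diophantine. Whether $(\om,\rho)$ is Diophantine is not affected by doubling $\rho$, or
by adding an element of $\calM$ to $2\rho$. In view of Lemma~\ref{lem:nu} and of the bound on $\calN$, it
suffices to consider, for each $\nu_0$, the set $X$ of $\la\in J$ such that $w(\la)$ is real,
$\nu(w(\la),\infty)\le\nu_0$, and $(\om,w(\la))$ is not Diophantine. For every $t>0$, each point of $X$
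lies in infinitely many of the sets
\begin{equation*}
X_{k,j}=\big\{\la\in X:|w(\la)-k\cdot\om/j|\le\tfrac12(|k|+j)^{-t}\big\},\qquad k\in\Z^d,\ j\ge1 .
\end{equation*}
If $X_{k,j}\neq\emptyset$, we apply Proposition~\ref{prop:level} with $b=1$, with $K=t\log(|k|+j)$, and
with $x$ the value of $w$ at one of its points. For $0<s\le1$ and large $|k|+j$ we get
\begin{equation*}
\calH_\infty^{r^s}(X_{k,j})\le C_s(|k|+j)^{-cst2^{-\nu_0}} .
\end{equation*}
This is summable if $t$ is large. So $X$ has Hausdorff dimension zero.\EP

\noindent{\it Proof of Theorem~\ref{thm:main}(c).} By (a) we may suppose that $\rho=\Omega_0$ near $0$. We
may also suppose that $0$ is not hyperbolic. The Floquet conjugation gives a chart centred at $0$ for any
width less than $h$. So we can arrange that $h'>\beta(2\Omega_0)$, and
Proposition~\ref{prop:single}(a) applies at every point of the chart.\EP

\noindent{\it Proof of Theorem~\ref{thm:main}(d).} Let $x_0=2\Omega_0$. Since $x_0\notin\calM$, there is a
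chart centred at $0$ with $A(\cdot,0)=\ih x_0\sigma$. By Lemma~\ref{lem:const}(a),
$|w(\la)-x_0|\le C|\la|$. If $w$ is constant on $J$, all of $J$ corresponds to points of $\calE$. Suppose
it is not. Let $b_0=h/1000$, and choose $K_1$ such that $|x_0-k\cdot\om|\ge2e^{-b_0|k|}$ for $|k|>K_1$.

Let $r$ be small, let $\la\in[-r,r]$ correspond to a point outside $\calE$, and put $x=2\rho(\la)$. By
Proposition~\ref{prop:single}(a), either $\beta(x)\ge h'>b_0$, or $x=k'\cdot\om$ for some $k'$, and then
$|k'|>K_1$ because $r$ is small. In both cases there is a vector $k$ with $|k|>K_1$ and
$|x-k\cdot\om|<e^{-b_0|k|}$. We attach to $\la$ a shortest such $k$. Then
\begin{equation*}
|x_0-k\cdot\om|\le2|x-x_0|\le2Cr,\qquad
\nu(x,|k|-1)\le(2K_1+1)^d,\qquad L(\la)\le e^{-h'|k|},
\end{equation*}
the last by Proposition~\ref{prop:single}(b). So all the points with the same $k$ satisfy
$|w-x|\le4e^{-b_0|k|}$, where $x$ is taken from any one of them. Proposition~\ref{prop:level}, with
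$b=b_0/2$, $K=|k|-1$ and $s=1$, bounds their measure by $Ce^{-c|k|}$. Summing over $|k|\ge k_*(2Cr)$ gives
the estimate. Finally, $\beta(x_0)=0$ implies $k_*(r)/\log(1/r)\to\infty$.\EP

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Optimality of the dimension bound}\label{sec:optimal}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We combine the opening of gaps by a resonant harmonic, as in Ref.~\cite{MP}, with a random choice of the
potential. For the almost Mathieu operator, the logarithmic dimension of sets of exponentially resonant
energies is studied in Ref.~\cite{CLWZ}. Let
\begin{equation*}
p=\Omega_0^2+\eps p_1,\qquad p_1=1+\sum_{\pm\ell\ne0}q_\ell\cos(\ell\cdot\theta),
\end{equation*}
with one term for each pair $\pm\ell$. The $q_\ell$ are independent and uniformly distributed on
$|q_\ell|\le ce^{-2|\ell|}$, where $c$ is so small that $\|p_1-1\|_1\le\frac12$.

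\begin{lema}\label{lem:random}
Almost surely, (\ref{eq:hill}) is not reducible at any $\eps\ne0$ with $\beta(2\rho(\eps))>7$.\ES
\end{lema}

\prova Fix an integer $R\ge1$ and $\ell\in\Z^d$; the constants below depend on them. We call
$(p_1,\eps)$ \emph{admissible} if $1/R\le|\eps|\le R$ and there is a solution (\ref{eq:floquet}) with
\begin{equation*}
{\rm Im}(\bar\phi\dot\phi)=1,\qquad\|\Phi\|_{1/R}\le R,\qquad|(\Phi^2)_\ell|\ge1/R .
\end{equation*}
Let $\mathcal B_k$ be the event that some admissible $\eps$ has $|2\rho(\eps)-k\cdot\om|\le e^{-7|k|}$. It
is closed, by compactness. Every non-zero $\eps\in\calE$ is admissible for some $(R,\ell)$. So, by the
Borel--Cantelli lemma, it suffices to show that $\mathcal B_k$ has probability at most $2e^{-|k|}$ for
large $|k|$.

Let $(p_1,\eps)$ be admissible, and add a real function $V$ to the potential $p$. Variation of constants,
with new solution $\psi=y_1\Phi+y_2\bar\Phi$, gives the system
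\begin{equation}\label{eq:var}
i\rho\sigma+\frac{iV}{2}\begin{pmatrix}|\Phi|^2&\bar\Phi^2\\-\Phi^2&-|\Phi|^2\end{pmatrix},
\end{equation}
which has the same $w$ as the perturbed equation.

Take first $V=sp_1$ with $|s|\le2R$. For real $\psi$ one has
$\frac{\der}{\der t}\arg y_1=\rho+sp_1\psi^2/(4|y_1|^2)$. Here $p_1\ge\frac12$ and
$|y_1|^2\le C(\psi^2+\dot\psi^2)$. Since the potential is bounded, the integral of
$\psi^2/(\psi^2+\dot\psi^2)$ over any unit interval is bounded below by a positive constant. Together with
Lemma~\ref{lem:const}(a) this gives
\begin{equation}\label{eq:twist}
|\rho(\eps+s)-\rho(\eps)|\ge c|s|,\qquad L(\eps+s)\le C|s| .
\end{equation}

Next suppose that $\delta=2\rho(\eps)-k\cdot\om$ satisfies $|\delta|\le e^{-7|k|}$, and let
\begin{equation}\label{eq:range}
p_1'=p_1+q\cos((k+\ell)\cdot\theta),\qquad e^{-6|k|}\le|q|\le e^{-5|k|}.
\end{equation}
Take $V=\eps(p_1'-p_1)$ in (\ref{eq:var}) and conjugate by $Z_k$. We get $\ih\delta\sigma+qG$, with
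$\|G\|_{1/R}\le Ce^{2|k|}$. As $|k|\to\infty$, the average of $G$ is $G_0=H+o(1)$, where $H$ is real,
off-diagonal and $|H_{21}|=|\eps(\Phi^2)_\ell|/4\ge1/(4R^2)$. Let $Y$ be the zero average solution of
$\partial Y=G-G_0$, so that $\|Y\|_0\le Ce^{2|k|}$. The conjugation $e^{qY}$ yields
\begin{equation*}
qG_0+O\big(|\delta|+q^2e^{4|k|}\big)=qH+o(|q|)
\end{equation*}
in the norm $\|\cdot\|_0$. By Lemma~\ref{lem:const}(a), for large $|k|$ the equation with data
$(p_1',\eps)$ has $2\rho=k\cdot\om$ and $L\ge c|q|$.

Suppose that also $p_1'\in\mathcal B_k$, with admissible value $\eps'$. Then (\ref{eq:twist}), applied at
$(p_1',\eps')$, gives first $|\eps-\eps'|\le Ce^{-7|k|}$ and then $c|q|\le L\le Ce^{-7|k|}$. For large $|k|$
this is impossible. So no two elements of $\mathcal B_k$ are related by (\ref{eq:range}).

Fix all the coefficients except $q_{k+\ell}$, which ranges over an interval longer than $e^{-5|k|}$. In each
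subinterval of length $e^{-5|k|}$ the event $\mathcal B_k$ has diameter at most $e^{-6|k|}$. The bound on
the probability follows.\EP

\noindent{\it Proof of Theorem~\ref{thm:sharp}(a).} We use two results of metric number theory. By the
inhomogeneous Khintchine--Groshev theorem \cite{Sp}, for almost every $\om$ and almost every $x$ one has
$|x-k\cdot\om|<|k|^{1-d}$ for infinitely many $k$. We fix such an $\om$, which we may take Diophantine.

The mass transference principle \cite{BV} states the following. Let $f$ be a gauge with $f(r)/r$ monotone,
and let $r_j\to0$. If almost every real number lies in infinitely many of the intervals $|x-x_j|<f(r_j)$,
then the set of those lying in infinitely many of the intervals $|x-x_j|<r_j$ has full Hausdorff
$f$-measure in every interval. We apply it with centres $k\cdot\om$, radii $e^{-8|k|}$, and a gauge equal to
$f_s$ near $0$, where $s<d-1$. It follows that $\{x:\beta(x)>7\}$ has logarithmic dimension at least $d-1$
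in every interval.

Choose $p_1$ as in Lemma~\ref{lem:random}. The proof of (\ref{eq:twist}) applies also at $\eps=0$, so $\rho$
maps each neighbourhood of $0$ onto a set containing an interval. Moreover $\rho$ is H\"older continuous
near $0$. Indeed, between two points with different rotation numbers there is one with
$2\rho\notin\calM$, and there Proposition~\ref{prop:single}(c) applies. H\"older maps do not increase the
logarithmic dimension. So the non-reducible values have logarithmic dimension at least $d-1$ in each
neighbourhood of $0$. The opposite inequality is Theorem~\ref{thm:main}(a).\EP

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Constant rotation number}\label{sec:null}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to show that an arithmetic condition is needed when $\rho$ is constant. We use the method of
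successive conjugations of Anosov and Katok \cite{AK}.

\medskip\noindent{\it Proof of Theorem~\ref{thm:sharp}(b).} Let $x=2\Omega_0$, $S=\ih x\sigma$ and
$Q(\eps)=\exp(\eps(\sigma_++\sigma_-))$. For vectors $k_1,k_2,\dots$ to be chosen, let
$B_j=Q^{[k_1]}\cdots Q^{[k_j]}$, and define $A_j$ by $A_j^{B_j}=S$, with $A_0=S$. Then
\begin{equation*}
A_j-A_{j-1}=-\ih(x-k_j\cdot\om)\,B_{j-1}\big([\sigma,Q]\,Q^{-1}\big)^{[k_j]}B_{j-1}^{-1}.
\end{equation*}
Since $\beta(x)>h$, the product $|x-k\cdot\om|\,e^{h|k|}$ takes arbitrarily small values. So, given
$k_1,\dots,k_{j-1}$, we can make $\|A_j-A_{j-1}\|_h$ as small as we wish, uniformly for complex
$|\eps|\le1$. We obtain a limit $A$, as close to $S$ as we wish, with $A=S$ for $\eps=0$. For real $\eps$
the $B_j$ are real and homotopic to $\one$. Hence $A$ is real, and $\rho(A)=\Omega_0$ by continuity.

Since $x\notin\calM$, the closure of $\{(\om t,xt):t\in\R\}$ in $\T^{d+1}$ is not the graph of a character
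of $\T^d$. So it contains a point $(0,\varphi)$ with $\varphi\notin2\pi\Z$. The fundamental matrix of $A_j$
is $B_j(\om t)e^{St}B_j(0)^{-1}$, and $B_j(0)=Q(j\eps)$. Hence at some time $t_j$ it is within distance $1$ of
\begin{equation*}
\pm\,Q(j\eps)\,e^{i\varphi\sigma/2}\,Q(-j\eps),
\end{equation*}
for all $\eps\in[-1,1]$. The off-diagonal entries of this matrix have modulus
$|\sin(\varphi/2)\sinh(2j\eps)|$. We choose the later vectors so that the fundamental matrices of $A$ and
$A_j$ differ by at most $1$ at time $t_j$. Then $A$ has unbounded solutions for every real $\eps\ne0$ in
$[-1,1]$. As $2\rho\notin\calM$, it is not reducible.

Finally we put $A$ in the form (\ref{eq:hill}). A constant change of variables takes $su(1,1)$ to $sl(2,\R)$
and $S$ to $\sigma_+-\Omega_0^2\sigma_-$. In the new variables $y$, the upper right entry $b$ of $A$ is close
to $1$ on the whole complex domain. Let $\phi=b^{-1/2}y_1$. The map $y\mapsto(\phi,\dot\phi)$ is holomorphic
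on the same domain and has determinant $1$. The transformed system is traceless, with first row $(0,1)$. So
it is of the form (\ref{eq:hill}), with $p(\cdot,0)=\Omega_0^2$.\EP

\begin{rmk}\label{rmk:open}
The potential just constructed is not claimed to be affine in $\eps$. For $p=p_0+\eps p_1$ it is suggested in
Ref.~\cite{GCB} that the proper frequency can be independent of $\eps$ only in trivial situations, such as
$p_1=0$. We have not proved this. If a constant rotation number forces $p_1=0$ whatever the value of
$\Omega_0$, then Theorem~\ref{thm:main}(a) removes the hypothesis $\beta(2\Omega_0)<h$ from
Theorem~\ref{thm:main}(c) for such potentials. Thus, for affine potentials and small $\eps$, the only case
left open is the one in which $\rho$ is constant and, at the same time, $\beta(2\Omega_0)\ge h$.
\end{rmk}

\end{document}
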